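\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left< #1 \right>}

\begin{document}

\title{Exact laws for the emergence of energy dependence in fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent of the mass distribution of fragments is usually regarded as universal, yet for plates and rods it grows with the impact energy. Simulations of one discrete element model traced this effect to the embedding of a low dimensional object in a space of higher dimension. Here we derive the effect exactly, in any dimension, for every statistically homogeneous crack pattern with convex cells whose length scale is set by the energy. Each fragment has a geometrically defined dimension, and the average of this dimension governs the change of the mass distribution with energy. This gives a necessary and sufficient condition for data collapse. For plates, collapse is impossible at high energies if the widths of the cells have a finite variance, and this moment condition is sharp. When the local crack spacing is power law distributed with exponent $\theta$, the mass exponent is exactly $\tau=2-\theta/\overline\Delta$, where $\overline\Delta$ is the mean dimension of the fragments. For plates in three dimensions we prove that $\tau$ rises monotonically with energy from $2-\theta/2$ to $2-\theta/3$, whatever the shape of the cells. The exponents of bulk, surface, and spanning fragments stay fixed, and any one of them determines the other two.
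\end{abstract}

\maketitle

\section{Introduction}

A brittle solid shattered by an impact typically yields pieces whose masses have a power law distribution $p(m)\propto m^{-\tau}$ \cite{astrom2006}. The exponent is insensitive to the material but depends on the shape of the body, which Oddershede \emph{et al.}\ described by an empirical effective dimension \cite{oddershede}. Existing theories take the dimension $D$ as an input. The merging of crack branches gives $\tau=(2D-1)/D$ \cite{astrom2004}, and Villermaux has recently obtained a dimension dependent exponent from maximal randomness and a conservation law \cite{villermaux}.

Experiments on glass rods and plates show, however, that $\tau$ can increase with the imparted energy \cite{ching,kadono}. For spheres a similar trend proved to be an effect of the moving cutoff, which disappears when the masses are rescaled \cite{timar}. P\'al, Varga, and Kun \cite{pal} simulated the breakup of plates of various thicknesses. They found an energy dependence which survives rescaling for thin plates, and a constant exponent for thick ones. They attributed it to a crossover from a two- to a three-dimensional crack structure, in which subsets of fragments with universal exponents are blended in changing proportions. A crossover at fragment sizes comparable to the thickness had been observed by Meibom and Balslev \cite{meibom}, and modeled by postulating different mass--size relations for small and large pieces \cite{sotolongo}. The evidence for this picture is numerical or heuristic. To our knowledge it is not known for which crack patterns the effect must occur, whether the exponent can only increase, or by what rule the subsets are blended.

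In the present paper we answer these questions for crack patterns which are homogeneous convex mosaics, a class which describes the geometry of many natural fragments \cite{domokos}. We derive an exact equation for the change of the mass distribution with energy, and use it to decide when rescaling can remove the energy dependence. We then obtain the blending rule, prove that the exponent of plates increases monotonically, and calculate the exponents of the subsets. The results are analytical and do not rest on a particular rule of crack growth. They also limit how much of an observed change of $\tau$ can be due to geometry alone.

\section{Convex mosaic model of fragmentation}

We consider a sample $\R^D\times B$ of unit density in $d$-dimensional space, where the cross section $B$ is a convex body of dimension $k=d-D$. A plate has $D=d-1$, and its thickness $H$ is our unit of length. A rod has $D=1$, a finite convex body has $D=0$, and the unbounded bulk has $D=d$. The model consists of two assumptions:
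\begin{itemize}
\item The cracks form a random mosaic of bounded convex polyhedra, statistically invariant under translations, with a finite mean number of cells meeting any bounded region. The fragments are the parts of the cells inside the sample.
\item The impact determines the length scale of the mosaic: a fixed reference mosaic is dilated by a factor $\ell$, which decreases with the energy.
\end{itemize}
Neither isotropy nor independence of the cells is required. The relation of $\ell$ to the energy is arbitrary; Grady's energy balance, for instance, gives $\ell\propto\dot\varepsilon^{-2/3}$ at strain rate $\dot\varepsilon$ \cite{grady}. For a plate, a stretch within its plane multiplies all masses by a common factor. Our statements on the shape of the distribution therefore also hold if the energy changes the in-plane and the transverse crack spacings at different rates, with $\ell$ denoting the latter.

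Voronoi patterns and patterns of random planes \cite{gradykipp} belong to this class. So does a sequential process inside the sample, in which random planar cracks appear at a constant rate and stop at free surfaces and at older cracks. At time $t$ this process yields the restriction of a homogeneous mosaic with $\ell=1/t$ \cite{nagel}.

Let $\nu$ be the number of cells per unit volume of the reference mosaic, and let $\E$ denote the average over its typical cell $C$. We write $A(y)$ for the $D$-dimensional volume of the section of $C$ at the transverse position $y\in\R^k$. Dilating the mosaic by $\ell$ is equivalent to scaling the sample by $h=1/\ell$. A fragment thus has mass $m=\ell^dV$, where
\begin{equation}
V=\int_{z+hB}A(y)\,\dd y
\end{equation}
and $z$ is the position of the sample relative to the cell. We use mass weighted averages, which refer to the fragment containing a random point of the sample. By Campbell's theorem \cite{schneider} they read
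\begin{equation}
\av{\psi}=\frac{\nu}{h^k|B|}\,\E\int V\psi\,\dd z .
\label{eq:av}
\end{equation}
The mass fraction in fragments not heavier than $m$ is denoted by $f(m,\ell)$. The number of fragments per unit volume, $\av{1/m}$, is finite by assumption.

To a fragment with centroid $\mathbf r_c$ and outer normal $\mathbf n$ we assign the \emph{fragment dimension}
\begin{equation}
\Delta=d-\kappa,\qquad
\kappa=\frac1m\int_{\rm free}(\mathbf r-\mathbf r_c)\cdot\mathbf n\,\dd\sigma ,
\label{eq:delta}
\end{equation}
where the integral runs over the part of its boundary which lies on the original surface of the sample. Since the integral over the whole boundary equals $md$, the ratio $\Delta/d$ is the volume fraction of the cones which join the centroid to the crack faces. In a three-dimensional plate an interior fragment has $\Delta=3$, a pyramid based on one face has $\Delta=9/4$, and a prism running through the plate has $\Delta=2$.

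For any convex body, the cones joining the centroid to those boundary points whose normals lie in a given $k$-dimensional subspace fill at most a fraction $k/d$ of the volume. This is the subspace concentration inequality of Henk and Linke \cite{henk} and of B\"or\"oczky and Henk \cite{boroczky}. The normals of the free surface lie in $\R^k$, so that $0\le\kappa\le k$, i.e.,
\begin{equation}
D\le\Delta\le d
\label{eq:range}
\end{equation}
for every fragment.

\section{Breakdown of data collapse}

The basis of our analysis is that \emph{for every mosaic and every sample of the model}
\begin{equation}
\ell\,\frac{\partial f}{\partial\ell}
+\overline\Delta(m,\ell)\,m\,\frac{\partial f}{\partial m}=0,
\label{eq:transport}
\end{equation}
\emph{where $\overline\Delta$ is the mean dimension of the fragments of mass $m$.} As $f$ may have jumps, differential relations are understood in the sense of distributions.

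To derive Eq.~(\ref{eq:transport}), fix a cell and let $y_c$ be the transverse position of the centroid of the fragment. Both $V$ and $Vy_c$ are locally Lipschitz in $(z,h)$, and almost everywhere
\begin{align*}
\nabla_zV&=\oint \mathbf nA\,\dd\sigma,\qquad
\nabla_z\cdot(Vy_c)=\oint y\cdot\mathbf n\,A\,\dd\sigma,\\
h\partial_hV&=\oint(y-z)\cdot\mathbf n\,A\,\dd\sigma ,
\end{align*}
with integrals over the boundary of $z+hB$. Comparison with $\kappa V=\oint(y-y_c)\cdot\mathbf n\,A\,\dd\sigma$ gives
\begin{equation}
\nabla_z\cdot y_c=\kappa,\qquad
h\partial_hV=\kappa V+(y_c-z)\cdot\nabla_zV .
\end{equation}
Let $\varphi$ be smooth and vanish near zero. Integration by parts turns $\int(y_c-z)\cdot\nabla_z\varphi(V)\,\dd z$ into $\int(k-\kappa)\varphi\,\dd z$, and hence
\[
h\partial_h\Big[h^{-k}\!\int\varphi(V)\,\dd z\Big]
=h^{-k}\!\int\kappa\,(V\varphi'-\varphi)\,\dd z .
\]
We denote by $X$ the derivative of a function with respect to the logarithm of its argument. Setting $\varphi=V\psi(V)$ and averaging over cells we obtain
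\begin{equation}
h\partial_h\av{\psi(V)}=\av{\kappa\,X\psi(V)} .
\label{eq:first}
\end{equation}
By dominated convergence this holds whenever $\psi$ and $X\psi$ are bounded. In terms of $m=\ell^dV$ it becomes
\begin{equation}
\ell\partial_\ell\av{\psi(m)}=\av{\Delta\,X\psi(m)},
\label{eq:weak}
\end{equation}
which is Eq.~(\ref{eq:transport}).

It follows that $\ell\partial_\ell\av{\psi(m/\ell^j)}=\av{(\Delta-j)X\psi}$. For increasing $\psi$ this is nonnegative at $j=D$ and nonpositive at $j=d$. The quantiles $m_q(\ell)=\inf\{m:f(m,\ell)\ge q\}$, $0<q<1$, therefore obey
\begin{equation}
\Big(\frac{\ell'}{\ell}\Big)^{D}\le\frac{m_q(\ell')}{m_q(\ell)}\le\Big(\frac{\ell'}{\ell}\Big)^{d},
\qquad \ell'>\ell .
\label{eq:quant}
\end{equation}

We say that the distributions collapse on an interval of $\ell$ if the law of $m/c(\ell)$ is independent of $\ell$ for some function $c$. The energy dependence is then only apparent, as in Ref.~\cite{timar}. \emph{Collapse occurs if and only if $\overline\Delta(m,\ell)$ is independent of $m$ for almost every $\ell$ of the interval.} Indeed, Eq.~(\ref{eq:weak}) gives
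\[
\ell\partial_\ell\av{m^{it}}=it\av{\overline\Delta\,m^{it}}
\]
for real $t$. If $\overline\Delta$ depends only on $\ell$, integration yields collapse with $Xc=\overline\Delta c$. Conversely, under collapse $c$ is proportional to the median and is locally Lipschitz by Eq.~(\ref{eq:quant}). Then $\av{(\overline\Delta-Xc/c)\,m^{it}}=0$ for all $t$, and uniqueness of the Fourier transform gives $\overline\Delta=Xc/c$.

Thus the bulk, where $\Delta=d$, always shows collapse. So does a strictly planar pattern of prisms, where $\Delta=d-1$; collapse has indeed been reported for a two-dimensional model of toughened glass plates \cite{dawara}. A plate cut from a mosaic of bounded cells behaves differently. Let $w$ be the width of the cell $C$ across the plate, and $\bar w=\E w$. We show that \emph{collapse on an interval of $h=H/\ell$ requires}
\begin{equation}
\E(w-h)_+\ \ge\ \frac{\bar w^2}{h+\bar w}
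\label{eq:nocollapse}
\end{equation}
\emph{on that interval}, where $x_+=\max(x,0)$. If $\E w^2<\infty$, the left side is $o(1/h)$. \emph{There is then a threshold energy above which no interval of energies admits a collapse.} For exponentially distributed widths Eq.~(\ref{eq:nocollapse}) fails at every $h>0$.

The derivation rests on a second identity. Following Ref.~\cite{pal}, we call a fragment a bulk, surface, or spanning fragment if it touches zero, one, or two faces of the plate. Let the cell occupy $0<y<w$, let $G(y)=\int_{-\infty}^yA$, and let the faces be at $a=z$ and $b=z+h$, so that $V=G(b)-G(a)$. We define the scale invariant numbers
\[
\alpha=hA(a)/V,\qquad\beta=hA(b)/V,\qquad s=\alpha\beta .
\]
Only spanning fragments have $s>0$. Let $\varphi$ be continuous, with $\varphi(0)=0$, and smooth for $V>0$. In the half plane $a<b$ we have
\[
\partial_a\partial_b\,\varphi(V)=-\varphi''(V)A(a)A(b).
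\]
Where $V>0$ this is the chain rule. Near a point with $V=0$ one face lies outside the cell, and both sides vanish. Integrating against a test function of $b-a$ we find
\begin{equation}
h^2\partial_h^2\int\varphi(V)\,\dd z=\int s\,V^2\varphi''(V)\,\dd z .
\label{eq:second}
\end{equation}

We also need the inequality
\begin{equation}
0\le s\le\kappa\le1 ,
\label{eq:sk}
\end{equation}
of which only $s\le\kappa$ for spanning fragments remains to be shown. By Brunn's theorem $\ln A$ is concave on $(0,w)$. The function $I(g)=A(G^{-1}(g))$ has derivative $A'/A$, so it is concave too. By reflection we may assume $\delta=\beta-\alpha\ge0$. For the normalized profile $\gamma(t)=[G(a+ht)-G(a)]/V$, concavity of $I$ gives $\gamma'\ge\alpha+\delta\gamma$ on $[0,1]$. Hence $\gamma(t)\ge\alpha\int_0^te^{\delta t'}\dd t'$. With $R=\int_0^1e^{\delta t}\dd t$ we get
\[
1=\gamma(1)\ge\alpha R,\qquad
\kappa=\alpha+\delta\int_0^1\gamma\,\dd t\ge\alpha R .
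\]
Since $R\ge e^{\delta/2}$, we have $R-1/R\ge2\sinh(\delta/2)\ge\delta$. Therefore $\beta\le1/R+\delta\le R$, and $\kappa\ge\alpha\beta$.

Now consider the moments $Z_p(h)=\nu\E\int_{V>0}V^p\dd z=h\av{V^{p-1}}$ for $0\le p<1$. Under collapse $Z_p\propto h\,\tilde c(h)^{p-1}$ for some scale $\tilde c$. As $Z_0=\nu(h+\bar w)$, this forces $Z_p\propto h^p(h+\bar w)^{1-p}$. Equation~(\ref{eq:second}) with $\varphi=V^p$ then gives, for $0<p<1$ and almost every $h$,
\[
\E\int sV^p\dd z=\Big(\frac{\bar w}{h+\bar w}\Big)^2\,\E\int V^p\dd z .
\]
Letting $p\to0$ along a sequence yields $\E\int s\,\dd z=\bar w^2/(h+\bar w)$. Since $s\le1$, and a cell spans the plate for a set of $z$ of length $(w-h)_+$, Eq.~(\ref{eq:nocollapse}) follows.

The second moment cannot be replaced by any lower one. An example is suggested by the mosaics with exponential cell volumes of Ref.~\cite{martinez}. Divide the plane into randomly shifted unit strips, and each strip at the points of a Poisson process of unit rate. Over each rectangle of area $A$ erect a column, and cut it at the points of a Poisson process of rate $A$. Inside the plate the volume of a column is exponential with mean $h$, and cuts occur at unit rate per volume. The fragment volumes are thus exponential with mean $h/(h+1)$, and they collapse at all energies. Here ${\rm Prob}(w>y)=(1+y)^{-2}$, so all moments of order below two are finite, and Eq.~(\ref{eq:nocollapse}) is an equality.

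\section{Mass distribution of fragments}

So far no power law has been assumed. Broad distributions arise when the local crack spacing $l$ varies within the sample. We take the mass fraction with spacing below $l$ to be $(l/\ell)^\theta$ for $l\le\ell$, which is the Schuhmann law of comminution \cite{schuhmann}. The modulus $\theta$ is a constant, and the energy enters only through the cutoff $\ell$. The mass fraction in fragments not heavier than $m$ is then
\begin{equation}
F(m,\ell)=\theta\ell^{-\theta}\int_0^\ell l^{\theta-1}f(m,l)\,\dd l .
\label{eq:mix}
\end{equation}
The sequential process of Sec.~II realizes Eq.~(\ref{eq:mix}) exactly if random arrest is added, in the spirit of Ref.~\cite{krapivsky}. Let each fragment stop breaking at rate $\theta/t$ for $t>1/\ell$. The fragment containing a given point then stops at a time $T$ independent of the geometry, and $l=1/T$ has the required law.

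In the bulk $F$ is a function of $m/\ell^d$, so its shape is independent of the energy. From now on we assume $1\le D<d$ and $0<\theta<D$, which corresponds to exponents between one and two. We write
\begin{equation}
\tau_j=2-\theta/j .
\end{equation}

We first separate the effect of the cutoff. Let $l_q(m)$ be the inverse function of $m_q(l)$. Since $f(m,l)$ is the measure of those $q$ for which $l\le l_q(m)$, we have
\begin{align}
F(m,\ell)&=\int_0^1\min\{1,(l_q/\ell)^\theta\}\,\dd q ,\nonumber\\
\Phi(m)&\equiv\lim_{\ell\to\infty}\ell^\theta F=\int_0^1l_q(m)^\theta\,\dd q .
\label{eq:phi}
\end{align}
Markov's inequality gives $m_q(1)\ge q/\av{1/m}_{l=1}$, so by Eq.~(\ref{eq:quant}) $m_q(l)\ge{\rm const}\times q\min(l^d,l^D)$. On the other hand, the fragment containing a given point has mass at most $\min(l^d|C|,\,l^D|B|\max A)$, where the law of the cell $C$ containing the point does not depend on $l$. Hence the monotonic ratios $m_q/l^d$ and $m_q/l^D$ have finite positive limits as $l\to0$ and $l\to\infty$, respectively. With $L=\max(m^{1/d},m^{1/D})$ the same bounds give positive constants $c_1,c_2$ such that
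\begin{equation}
l_q\le c_1q^{-1/D}L,\qquad l_q\ge c_2L\ \ \text{for }q\le\tfrac12 .
\label{eq:lq}
\end{equation}
As $\theta<D$, the function $\Phi$ is finite, and dominated convergence gives the asymptotic forms
\begin{equation}
\Phi\propto m^{\theta/d}\ \ (m\to0),\qquad
\Phi\propto m^{\theta/D}\ \ (m\to\infty).
\label{eq:asym}
\end{equation}
Only $q<(c_1L/\ell)^D$ contributes to the difference $\ell^{-\theta}\Phi-F$, which is therefore $O((L/\ell)^D)$. For $F<1/2$ the second bound of Eq.~(\ref{eq:lq}) gives $(c_2L/\ell)^\theta\le2F$. Consequently,
\begin{equation}
\Phi(m)=\ell^\theta F\,[1+O(F^\eta)],\qquad\eta=D/\theta-1>0,
\label{eq:cutoff}
\end{equation}
uniformly in $m$ and $\ell$. At every energy the range $F\ll1$ below the cutoff is thus described by the single function $\Phi$. We define the local exponent by
\begin{equation}
\tau(m)=2-X\Phi/\Phi .
\end{equation}
For a pure power law this is the usual exponent of the number density $p(m)\propto X\Phi/m^2$. By Eqs.~(\ref{eq:quant}) and (\ref{eq:phi}), $\Phi$ is locally Lipschitz and $\tau_D\le\tau\le\tau_d$.

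\subsection{Blending rule for the exponent}

\emph{The local exponent is given exactly by}
\begin{equation}
\tau(m)=2-\frac{\theta}{\overline\Delta(m)},
\label{eq:blend}
\end{equation}
\emph{where $\overline\Delta(m)$ is the mean dimension of all fragments of mass $m$ counted by $\Phi$.} The quantity which mixes linearly over subsets of fragments is therefore the dimension.

To show this, introduce the sum over scales $[\psi]=\theta\int_0^\infty l^{\theta-1}\av{\psi}_l\dd l$. For smooth $\chi(m)$ of compact support in $(0,\infty)$ we write
\[
[\chi]=\int\chi P\,\dd\ln m,\qquad[\kappa\chi]=\int\chi K\,\dd\ln m ,
\]
so that $P=X\Phi$ and $\overline\Delta=d-K/P$. We multiply Eq.~(\ref{eq:weak}) at scale $l$ by $\theta l^{\theta-1}$ and integrate by parts. The boundary terms vanish, because $\av{\chi}_l$ is bounded and is $O(l^{-D})$ for large $l$ by Eq.~(\ref{eq:lq}). The result is $-\theta[\chi]=[\Delta X\chi]$, which states that $d\,P-K-\theta\Phi$ is constant. Each term tends to zero with $m$, so
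\begin{equation}
K=d\,P-\theta\Phi .
\label{eq:K}
\end{equation}
This is Eq.~(\ref{eq:blend}).

To connect $\tau(m)$ with a measurement at a given energy, we choose the range of the fit in a way which no rescaling of mass can affect. For a small $q$ let $F(M_1,\ell)=q/10$ and $F(M_2,\ell)=q$, and let
\[
\tau_{\rm fit}(\ell)=2-\frac{\ln10}{\ln(M_2/M_1)} .
\]
Distributions which collapse have the same $\tau_{\rm fit}$. From $\theta\,\dd\ln m=\overline\Delta\,\dd\ln\Phi$ and Eq.~(\ref{eq:cutoff}) we obtain
\begin{equation}
\frac{\theta}{2-\tau_{\rm fit}}=\frac1{\ln10}
\int_{\Phi=q\ell^\theta/10}^{\Phi=q\ell^\theta}\overline\Delta\;\dd\ln\Phi+O(q^\eta),
\label{eq:fit}
\end{equation}
uniformly in $\ell$. Increasing the energy slides the window of integration toward small masses. By Eq.~(\ref{eq:asym}), and up to the error $O(q^\eta)$, \emph{the measured exponent passes from $\tau_D$ at low energy to $\tau_d$ at high energy}. The total change $\theta(1/D-1/d)$ is the same for all mosaics and all cross sections. In three dimensions it is $\theta/6$ for plates and $2\theta/3$ for rods.

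\subsection{Monotonic crossover in plates}

Equation~(\ref{eq:fit}) still allows the exponent to oscillate between its limits. For plates this never happens: \emph{for every mosaic of the model}
\begin{equation}
-\frac{\dd\tau}{\dd\ln m}\ \ge\ (\tau_d-\tau)(\tau-\tau_{d-1})\ \ge\ 0 .
\label{eq:mono}
\end{equation}
Hence $\overline\Delta$ is a nonincreasing function of $m$, and the leading term of Eq.~(\ref{eq:fit}) grows monotonically with the energy. A sum of two pure power laws with exponents $\tau_d$ and $\tau_{d-1}$ would satisfy the first relation with equality. The true crossover is thus at least as fast as such a superposition.

For the derivation put $\lambda=\theta/(d-1)<1$, and define $S$ by $[s\chi]=\int\chi S\,\dd\ln m$. Equation~(\ref{eq:sk}) gives $0\le S\le K\le P$. We first relate $S$ to $K$. With $\varphi=V\psi$ and $Y=h\partial_h$, Eq.~(\ref{eq:second}) reads $Y(Y+1)\av{\psi}=\av{sX(X+1)\psi}$. Inserting Eq.~(\ref{eq:first}) and writing $\chi=X\psi$ we get
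\[
(Y+1)\av{\kappa\chi(V)}=\av{s(X+1)\chi(V)} .
\]
In terms of $m=l^dV$ and $l=1/h$ this is
\[
l\partial_l\av{\kappa\chi(m)}=\av{\kappa(d\,X+1)\chi}-\av{s(X+1)\chi}.
\]
Summing over scales as before yields
\begin{equation}
d\,XK=(\theta+1)K+XS-S .
\label{eq:KS}
\end{equation}

Next we show that $S/m^\lambda$ is nondecreasing. By Eq.~(\ref{eq:av}),
\[
[s\chi]=\theta\nu\,\E\!\!\iint\limits_{0<a<b<w}\!\!
\frac{A(a)A(b)}{h^\theta V}\,\chi\Big(\frac{V}{h^d}\Big)\,\dd a\,\dd b .
\]
We pass to the variables $V$ and $g=[G(a)+G(b)]/2$, for which $\dd g\,\dd V=A(a)A(b)\,\dd a\,\dd b$. At fixed $g$ the thickness is
\[
h(V)=G^{-1}(g+V/2)-G^{-1}(g-V/2).
\]
Thus $h'=1/\rho$, where $\rho(V)$ is the harmonic mean of $I(g+V/2)$ and $I(g-V/2)$. The harmonic mean of positive concave functions is concave. Being also even, $\rho$ is nonincreasing for $V>0$. Therefore
\[
\omega=Vh'/h\ge1,\qquad r=-V\rho'/\rho\ge0 .
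\]
Concavity gives $\rho(V-tV)\le\rho(V)(1+rt)$ for $0\le t\le1$, so that by Jensen's inequality
\[
\frac1\omega=\int_0^1\frac{\rho(V)\,\dd t}{\rho(V-tV)}
\ge\int_0^1\frac{\dd t}{1+rt}\ge\frac1{1+r/2}.
\]
Hence $r\ge2(\omega-1)$, and
\begin{equation}
\frac{\dd\ln\omega}{\dd\ln V}=1+r-\omega\ \ge\ \omega-1 .
\label{eq:omega}
\end{equation}
The mass $m=V/h^d$ satisfies $\dd\ln m/\dd\ln V=1-\omega d<0$. As $V$ grows from zero to its largest allowed value, $m$ decreases from infinity to some $m_0(g)$. Changing the variable from $V$ to $m$, and using $h^{-\theta}=m^\lambda(h/V)^\lambda$, we find
\begin{equation}
\frac{S(m)}{m^\lambda}=\theta\nu\,\E\int_{m_0(g)<m}
\frac{(h/V)^\lambda}{\omega d-1}\,\dd g .
\label{eq:S}
\end{equation}
The derivative of the logarithm of the integrand with respect to $\ln V$ is
\[
\lambda(\omega-1)-\frac{\omega d}{\omega d-1}\,\frac{\dd\ln\omega}{\dd\ln V}
\le(\lambda-1)(\omega-1)\le0
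\]
by Eq.~(\ref{eq:omega}). Both the integrand and the domain of integration in Eq.~(\ref{eq:S}) thus grow with $m$, which proves $XS\ge\lambda S$.

In particular $S$, and by Eq.~(\ref{eq:KS}) also $K$, is locally of bounded variation. Let $u=K/\Phi$. By Eq.~(\ref{eq:K}),
\[
u=d\,(\tau_d-\tau),\qquad\lambda-u=d\,(\tau-\tau_{d-1}),
\]
so that $0\le u\le\lambda<1$. Moreover $d\,\Phi Xu=d\,XK-(\theta+u)K$, and Eq.~(\ref{eq:KS}) turns this into
\begin{align}
d\,\Phi Xu={}&(XS-\lambda S)+(1-\lambda)(K-S)\nonumber\\
&+(\lambda-u)K .
\end{align}
The first two terms are nonnegative. Hence $d\,Xu\ge u(\lambda-u)$, which is Eq.~(\ref{eq:mono}).

As an illustration, take a randomly shifted lattice of unit cubes aligned with the plate in $d=3$. Here $f=m^2/l^5$ for $m<\min(l^3,l^2)$, and $f=1$ otherwise. This gives
\begin{equation}
\Phi(m)=\begin{cases}
m^{\theta/3}+\dfrac{\theta}{5-\theta}\,m^{(\theta+1)/3},&m\le1,\\[2mm]
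m^{\theta/2}+\dfrac{\theta}{5-\theta}\,m^{(\theta-1)/2},&m\ge1 .
\end{cases}
\end{equation}
The mean dimension falls from 3 to 2, and equals $5/2$ at $m=H^3$.

\subsection{Universal exponents of the subsets of fragments}

While the exponent of the complete distribution changes, those of the three subsets do not. We split $P=P_{\rm bulk}+P_{\rm surf}+P_{\rm span}$; the number densities are proportional to these terms divided by $m^2$.

A cell lies inside the plate for a set of $z$ of length $(h-w)_+$. By Eq.~(\ref{eq:av}) it then gives a fragment of mass $l^d|C|$ with weight $\nu|C|(1-lw)_+$. Summing over scales,
\begin{equation}
P_{\rm bulk}=\frac{\theta\nu}{d}\,m^{\frac\theta d}\,
\E\bigg[|C|^{1-\frac\theta d}\Big(1-\frac{w\,m^{1/d}}{|C|^{1/d}}\Big)_+\bigg].
\label{eq:bulk}
\end{equation}
A surface fragment is a cap of depth $b<\min(w,1/l)$ at one of the two ends of a cell. Let $G_\pm(b)$ be the volumes of these caps. The fragment has mass $l^dG_\pm$ and weight $\nu lG_\pm\dd b$, and therefore
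\begin{equation}
P_{\rm surf}=\frac{\theta\nu}{d}\,m^{\frac{\theta+1}d}\,
\E\sum_\pm\int G_\pm(b)^{1-\frac{\theta+1}d}\,\dd b ,
\label{eq:surf}
\end{equation}
where the integral runs over those $0<b<w$ for which $mb^d<G_\pm(b)$.

As $m\to0$ both averages increase to positive limits. The first limit is finite since $\E|C|=1/\nu$. The second is finite if $\E(w|C|)<\infty$, which we assume here. A finite cutoff $l\le\ell$ leaves both limits unchanged by monotone convergence, so the energy affects only the common prefactor $\ell^{-\theta}$.

For the spanning fragments we have $S\le P_{\rm span}\le\lambda\Phi$. By Eqs.~(\ref{eq:S}) and (\ref{eq:asym}), $P_{\rm span}$ lies between two positive multiples of $m^\lambda$ at large $m$. \emph{The exponents of small bulk and surface fragments, and of large spanning fragments below the cutoff, are thus}
\begin{equation}
\tau_{\rm bulk}=\tau_d,\quad
\tau_{\rm surf}=\tau_d-\frac1d,\quad
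\tau_{\rm span}=\tau_{d-1},
\end{equation}
\emph{independently of the energy, the thickness, and the shape of the cells.} In three dimensions, eliminating $\theta$ leaves the parameter free relations
\begin{equation}
\tau_{\rm surf}=\tau_{\rm bulk}-\tfrac13,\qquad
\tau_{\rm span}=\tfrac32\tau_{\rm bulk}-1 .
\label{eq:relations}
\end{equation}

\section{Discussion}

We studied how the mass distribution of fragments changes when the impact energy refines a homogeneous pattern of convex cells. The scenario inferred in Ref.~\cite{pal} from simulations holds for this entire class and in any dimension: the exponent of a low dimensional object increases with the energy, that of the bulk is constant, and the subsets of fragments of a plate have universal exponents. No change of the cracking mechanism is needed, since the same pattern, cut by the free surfaces, produces the effect. The scenario also becomes quantitative. Equation~(\ref{eq:transport}) gives the exact criterion for data collapse, Eq.~(\ref{eq:blend}) is the blending rule, and Eq.~(\ref{eq:mono}) fixes the direction and the minimal rate of the crossover in plates.

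For fragments of a single dimension $D$, the form $\tau=2-\theta/D$ is an elementary conversion from size to mass, and $\theta=1$ gives the value of Ref.~\cite{astrom2004}. The content of Eq.~(\ref{eq:blend}) is that this form stays exact throughout the crossover, once the dimension is defined by Eq.~(\ref{eq:delta}). It thereby replaces the empirical dimension of Ref.~\cite{oddershede} and the two postulated regimes of Ref.~\cite{sotolongo} by a measurable quantity. For a fragment of a plate, $\Delta$ requires only the mass, the centroid, and the areas on the two faces. The constancy of $\overline\Delta\,(2-\tau)$ can therefore be tested on reassembled samples. We do not predict $\theta$ itself, which is the task of theories such as those of Refs.~\cite{astrom2004,villermaux}.

The results are exact for the mosaic model, not for the discrete element dynamics, and they do not reproduce the numerical exponents of Ref.~\cite{pal}. For a plate the slope of the number density is $-X\ln p=\tau-X\ln(2-\tau)$, which by Eq.~(\ref{eq:mono}) never exceeds $\tau_d<2$. A plate with the low energy exponent $1.7$ thus reaches only $1.8$, whereas $2.4$ was found in the simulations. The gaps between the exponents of small and large pieces of clay plates \cite{meibom} likewise have the predicted sign but exceed $\theta/6$. Such an excess, if it is not caused by the cutoff, must come from physics outside the model, for instance from an energy dependent $\theta$ or from the action of reflected waves on the cracks. An exponent above two also puts most of the mass into the smallest pieces, which suggests that the particle size acts as a second length scale in the simulations. For the bulk subset a slope above two is possible within the model, because the last factor of Eq.~(\ref{eq:bulk}) steepens the distribution as the fragments approach the thickness of the plate. A test of Eq.~(\ref{eq:relations}) therefore needs plates much thicker than the grains of the material. Whether the crossover is monotonic also for rods remains open.

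\end{document}
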